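\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\D{{\mathcal D}}
\newcommand\En{{\mathcal E}}
\newcommand\I{{\mathrm I}}
\newcommand\KL[2]{\mathrm{D_{KL}}\big(#1\,||\,#2\big)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Dimension-free eigenvalue bounds for low-complexity functions in Gaussian space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Gaussian-width $\D$ of the set of gradients of $f$ controls the spectrum of the Langevin diffusion of $e^f d\gamma$, uniformly in the dimension. The heat trace is at most $e^{4\D}$ times the Ornstein-Uhlenbeck trace at every time, at most $e^{O(1+\D)}$ eigenvalues lie below any fixed level smaller than $1$, and each of them obeys the Arrhenius law up to a factor $e^{O(1+\D)}$. The main tool is an extension of the Tsirelson-Vitale inequality to adapted drifts.
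\end{abstract}

\section{A heat trace inequality} \label{sec.1}

The theory of nonlinear large deviations \cite{CD16,E18,A19,Au21} describes a Gibbs measure of low gradient-complexity as an approximate mixture of product measures. In Gaussian space, Eldan and Ledoux \cite{EL} expressed this principle as a dimension-free reverse logarithmic Sobolev inequality, and linked it to an integrability bound of Tsirelson and Vitale. These results concern the measure at equilibrium. The mean-field picture also predicts that the dynamics has few metastable states, and that it leaves them at rates given by energy barriers. An approximation in entropy or transportation distance cannot establish this, since a well of negligible mass may determine the spectral gap. We prove both predictions in Gaussian space, with errors depending only on the complexity.

Write $\gamma$ for the standard Gaussian measure on $\R^n$, and consider a probability measure
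$$
d\nu \, = \, e^f d\gamma \, = \, (2\pi)^{-n/2} e^{-U} dx, \qquad U(x) \, = \, \frac 12 \, |x|^2 - f(x),
$$
with $f$ of class $C^2$. Let $K$ be the closed convex hull of $\{\nabla f(x) ; x \in \R^n\}$. The complexity of $\nu$ is the Gaussian-width
$$
\D \, = \, \mathbf{GW}(K) \, = \, \int_{\R^n} \sup_{p \in K} \, \langle p, x \rangle \, d\gamma(x),
$$
which we suppose finite. Comparison with a segment gives $\diam K \leq \sqrt{2\pi}\, \D$. No bound on the second derivatives of $f$ is assumed. Throughout, $C$ and $c$ denote positive universal constants, which may change from line to line.

The Langevin diffusion of $\nu$ is the solution of
$$
dX_t \, = \, \big( \nabla f(X_t) - X_t \big) dt + \sqrt 2 \, dB_t .
$$
Its semigroup ${(P_t)}_{t \geq 0}$ is symmetric in $\mathrm L^2(\nu)$, with generator $\mathrm L = \Delta - \langle \nabla U, \nabla \rangle$ and Dirichlet form $\En(g) = \int |\nabla g|^2 d\nu$.

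\begin{theorem} \label{thm.trace}
The operator $-\mathrm L$ has discrete spectrum $0 = \lambda_0 < \lambda_1 \leq \lambda_2 \leq \cdots$, and for every $t>0$,
$$
\sum_{k \geq 0} e^{-t\lambda_k} \, \leq \, \frac{e^{4\D}}{(1-e^{-t})^n} \, .
$$
\end{theorem}

The quantity $(1-e^{-t})^{-n}$ is the trace of the Ornstein-Uhlenbeck semigroup, so there is equality when $f$ is affine. The factor $e^{4\D}$ is multiplicative under products and does not grow with $t$.

The second result locates the small eigenvalues. For $x,y \in \R^n$, let $H(x,y)$ be the infimum, over continuous paths from $x$ to $y$, of the maximum of $U$ along the path. For $k \geq 1$, set
$$
\Gamma_k \, = \, \sup_{x_0, \ldots, x_k \in \R^n} \; \min_{i \neq j} \Big[ H(x_i,x_j) - \max \big( U(x_i), U(x_j) \big) \Big].
$$
This is the depth of the $k$-th deepest well of $U$, one global well being left out. It vanishes if there is no such well.

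\begin{theorem} \label{thm.arrhenius}
For every $k \geq 1$,
$$
e^{-\Gamma_k - C(1+\D)} \, \leq \, \min(\lambda_k, 1) \, \leq \, e^{-\Gamma_k + C(1+\D)} .
$$
\end{theorem}

The depths can be of order $\D^2$, as for a mixture of two distant translates of $\gamma$. In that case the theorem identifies $\log \lambda_k$ to leading order.

The third result concerns the counting function $N(\lambda) = \# \{k \geq 0 ; \lambda_k \leq \lambda\}$. The choice $e^{-t} = \lambda/(n+\lambda)$ in Theorem~\ref{thm.trace} gives
\begin{equation} \label{eq.weyl}
N(\lambda) \, \leq \, e^{4\D} \Big( 1 + \frac n\lambda \Big)^{\lambda} \Big( 1 + \frac \lambda n \Big)^{n}.
\end{equation}
By Stirling's formula, at a positive integer $\lambda$ this is at most $C \sqrt \lambda \, e^{4\D}$ times the Gaussian count $\binom{n+\lambda}{\lambda}$. For $\lambda<1$, it still contains a factor $n^\lambda$. That factor can be removed.

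\begin{theorem} \label{thm.count}
For every $\lambda \in (0,1)$, with $C_\lambda = e^{C/(1-\lambda)}$,
$$
N(\lambda) \, \leq \, e^{C_\lambda (1+\D)} .
$$
\end{theorem}

The range $\lambda <1$ is optimal, since $N(1) = n+1$ for $\nu = \gamma$. Examples at the ends of Sections~\ref{sec.2} and \ref{sec.3} show that the order $\D$ in the exponents is optimal in all three theorems.

Let us compare with earlier work. If $f$ is $\ell$-Lipschitz, then $\nu$ satisfies a dimension-free logarithmic Sobolev inequality by \cite{AS94}. Moreover, the transport maps of \cite{FMS24} and the contraction principle of \cite{M18} bound each $\lambda_k$ below by $e^{-C(\ell + \ell^2)}$ times its Gaussian counterpart. In the mean-field regime, where $\ell$ is of order $\sqrt n$ and $\D = o(n)$, this loses a factor $e^{Cn}$, against $e^{o(n)}$ here. The Arrhenius law is classical for a fixed potential at vanishing temperature \cite{HKS89,BGK05}, and low-temperature asymptotics are also known for certain high- and infinite-dimensional systems \cite{DL17,BD26}. Theorem~\ref{thm.arrhenius} involves no limit and no assumption on the critical points. Closest to Theorem~\ref{thm.count} are the work of Miclo \cite{Mi15} on the spectrum of hyperbounded operators, and that of Koehler, Lee and Vuong \cite{KLV24}, who count slow modes for finite mixtures and for approximately low-rank Ising models.

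It is shown in \cite{KLV24} that a process with few slow modes mixes quickly when it is started from data. Theorem~\ref{thm.trace} gives such a statement for every measure of low complexity.

\begin{corollary}
Let $x_1, \ldots, x_r$ be independent samples from $\nu$, and set $\nu_t = \frac 1r \sum_{i=1}^r P_t(x_i, \cdot)$. For $t \geq \frac 12 \log (n+1)$,
$$
\E \int_{\R^n} \Big( \frac{d\nu_t}{d\nu} - 1 \Big)^2 d\nu \, \leq \, \frac{e^{4\D+1}}{r} \, .
$$
\end{corollary}

Indeed, expanding in eigenfunctions, the left-hand side equals $\frac 1r \sum_{k \geq 1} e^{-2t\lambda_k}$, and $(1-e^{-2t})^{-n} \leq e$ for these times.

We turn to the proof of Theorem~\ref{thm.trace}. The Tsirelson-Vitale inequality (see \cite{Vi96}, or the transportation proof in \cite{EL}) states that, for a compact set $A \subset \R^n$,
\begin{equation} \label{eq.vitale}
(2\pi)^{-n/2} \int_{\R^n} e^{-\frac 12 \dist(x,A)^2} dx
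\, = \, \int_{\R^n} e^{\sup_{p \in A} [\langle p,x \rangle - \frac 12 |p|^2]} d\gamma
\, \leq \, e^{\mathbf{GW}(A)}.
\end{equation}
In other words, all the translates of $\gamma$ by points of $A$ lie below a single measure of mass at most $e^{\mathbf{GW}(A)}$. The diffusion is itself a translate of a Gaussian vector, since
\begin{equation} \label{eq.duhamel}
X_t \, = \, e^{-t} X_0 + \int_0^t e^{s-t} \big( b_s \, ds + \sqrt 2 \, dB_s \big), \qquad b_s = \nabla f(X_s) \in K.
\end{equation}
However, the translation depends on the noise, so \eqref{eq.vitale} does not apply. We cut $[0,t]$ into intervals shrinking geometrically towards $t$, and pair the drift of each interval with the noise of the next one.

\begin{proposition} \label{prop.adapted}
Fix $t>0$ and put $\sigma^2 = \frac 14 (1+e^{-t})^2 - e^{-2t}$. There is a probability measure $q$ on $\R^n$, depending only on $K$ and $t$, with the following property. For every progressively measurable process $(b_s)$ with values in $K$, one can write
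$$
\int_0^t e^{s-t} \big( b_s \, ds + \sqrt 2 \, dB_s \big) \, = \, G_0 + M,
$$
where the law of $(G_0,M)$ is at most $e^{4\D} \, \mathcal N(0,\sigma^2 \mathrm{Id}) \otimes q$.
\end{proposition}

\begin{proof}
Define $0 = s_0 < s_1 < \cdots < t$ by $e^{s_j - t} = 1 - 2^{-j}(1-e^{-t})$, and set
$$
m_j \, = \, \int_{s_j}^{s_{j+1}} e^{s-t} b_s \, ds, \qquad
G_j \, = \, \sqrt 2 \int_{s_j}^{s_{j+1}} e^{s-t} dB_s, \qquad
M_j \, = \, m_j + G_{j+1}.
$$
The decomposition holds with $M = \sum_{j \geq 0} M_j$. By convexity, $m_j \in a_j K$, where $a_j = 2^{-j-1}(1-e^{-t})$. The vector $G_j$ is Gaussian with covariance $\sigma_j^2 \, \mathrm{Id}$, where
$$
\sigma_j^2 \, = \, a_j \big( e^{s_j - t} + e^{s_{j+1}-t} \big).
$$
Hence $\sigma_0 = \sigma$, and $\sigma_j^2 \geq a_j$ for $j \geq 1$. In particular, $a_j/\sigma_{j+1} \leq \sqrt{2a_j} \leq 2^{-j/2}$.

The variables $G_0, M_0, \ldots, M_{j-1}$ and $m_j$ are determined at time $s_{j+1}$, while $G_{j+1}$ is independent of the past at that time. Conditionally on this past, the density of $M_j$ is therefore at most the deterministic function
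$$
y \, \mapsto \, (2\pi \sigma_{j+1}^2)^{-n/2} \exp \bigg( - \frac{\dist(y, a_jK)^2}{2\sigma_{j+1}^2} \bigg).
$$
By \eqref{eq.vitale} and scaling, its integral is at most $\exp(2^{-j/2}\D)$. Normalize it to a probability measure $q_j$. Since $\sum_{j \geq 0} 2^{-j/2} < 4$, successive conditioning shows that the law of $(G_0, M_0, M_1, \ldots)$ is at most
$$
e^{4\D} \, \mathcal N(0,\sigma^2 \mathrm{Id}) \otimes q_0 \otimes q_1 \otimes \cdots
$$
on cylinder sets, and then on all measurable sets by the monotone class theorem. Take for $q$ the image of $\bigotimes_j q_j$ under summation, the sum of a divergent series being set to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.trace}]
Let $p_t(x,y)$ be the transition density of the diffusion, and let $w$ be the density of $\mathcal N(0,\sigma^2 \mathrm{Id}) \star q$, both with respect to Lebesgue measure. These functions are continuous, so \eqref{eq.duhamel} and the proposition give
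\begin{equation} \label{eq.kernel}
p_t(x,y) \, \leq \, e^{4\D} \, w(y - e^{-t}x), \qquad x,y \in \R^n.
\end{equation}
By reversibility, the squared Hilbert-Schmidt norm of $P_{t/2}$ on $\mathrm L^2(\nu)$ is
$$
\iint p_{t/2}(x,y) \, p_{t/2}(y,x) \, dx \, dy \, = \, \int p_t(x,x) \, dx
\, \leq \, e^{4\D} \int w \big( (1-e^{-t})x \big) dx \, = \, \frac{e^{4\D}}{(1-e^{-t})^n} \, .
$$
Thus $P_{t/2}$ is compact, and the left-hand side equals $\sum_k e^{-t\lambda_k}$.
\end{proof}

The density bound \eqref{eq.kernel} does not use that the drift is a gradient. It holds, for almost every $y$, for non-reversible and path-dependent drifts in $K$ as well. For bounds in terms of the size of the drift rather than its complexity, see \cite{BK14}.

\section{Wells and the Arrhenius law} \label{sec.2}

From now on, $d = 1 + \D$. The geometry of $U$ is conveniently measured with the seminorm
$$
h(z) \, = \, \sup_{p,p' \in K} \langle p-p', z \rangle, \qquad \int_{\R^n} h \, d\gamma \, = \, 2\D .
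$$
Given $m \in K$ and $z \in \R^n$, the mean value theorem gives $U(m+z) = U(m) + \frac 12 |z|^2 + \langle m-p, z \rangle$ for some $p \in K$. Therefore
\begin{equation} \label{eq.local}
\Big| U(m+z) - U(m) - \frac 12 \, |z|^2 \Big| \, \leq \, h(z).
\end{equation}
Let $\Pi$ be the Euclidean projection onto $K$. Since $\langle \Pi x - p, x - \Pi x \rangle \geq 0$ for $p \in K$, the function $U$ is non-decreasing along the segment from $\Pi x$ to $x$, and
\begin{equation} \label{eq.projection}
U(x) \, \geq \, U(\Pi x) + \frac 12 \, \dist(x,K)^2.
\end{equation}
On $K$, the gradient of $U$ belongs to $K-K$. For $m,m' \in K$ we thus have
\begin{equation} \label{eq.onK}
|U(m) - U(m')| \, \leq \, h(m-m') \qquad \mbox{and} \qquad |m-m'|^2 \, \leq \, h(m-m').
\end{equation}

Finally, let $S$ be a maximal subset of $K$ whose points are at mutual $h$-distance greater than $8d$. The sets $m + \{h \leq 4d\}$, $m \in S$, are disjoint. By Markov's inequality, each contributes at least $\frac 12$ to the left-hand side of \eqref{eq.vitale} with $A = K$. Hence
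\begin{equation} \label{eq.net}
|S| \, \leq \, 2 e^{\D} \qquad \mbox{and} \qquad K \subset S + \{h \leq 8d\}.
\end{equation}

The proof follows the classical scheme of test functions and paths \cite{HKS89}, together with a Lyapunov function as in \cite{BBCG08}. The dimension is kept out by moving a whole Gaussian measure along each path.

\begin{proof}[Proof of Theorem~\ref{thm.arrhenius}]
We start with the upper bound, for which we may assume that $\Gamma_k > 8d+1$. Fix $\theta \in (8d+1, \Gamma_k)$, and choose $m_0, \ldots, m_k$ such that
$$
H(m_i,m_j) \, > \, \max \big( U(m_i), U(m_j) \big) + \theta, \qquad i \neq j.
$$
This property persists when each $m_i$ is replaced by $\Pi m_i$, by the monotonicity of $U$ along the segment joining them. So we may take $m_i \in K$.

The path components $A_i$ of $m_i$ in $K \cap \{U < U(m_i) + \theta\}$ are then disjoint. Define on $K$
$$
\chi_i \, = \, \mathbf 1_{A_i} \min \big( 1, U(m_i) + \theta - U \big),
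$$
and set $g_i = \chi_i \circ \Pi$. These functions are Lipschitz with constant $\diam K$. The gradient of $g_i$ vanishes where $U(\Pi x) < U(m_i) + \theta - 1$, so by \eqref{eq.projection} and \eqref{eq.vitale},
$$
\En(g_i) \, \leq \, 2\pi \D^2 \, e^{\D} \, e^{-U(m_i) - \theta + 1}.
$$
If $h(z) \leq 4d$ and $s \in [0,1]$, then $\dist(m_i + sz, K)^2 \geq s^2|z|^2 - 2h(z)$. Together with \eqref{eq.local} and \eqref{eq.projection}, this gives
$$
U \big( \Pi(m_i + sz) \big) \, \leq \, U(m_i) + 8d .
$$
The path $s \mapsto \Pi(m_i+sz)$ therefore stays in $A_i$, and $g_i(m_i+z) = 1$. By \eqref{eq.local} again,
$$
\int g_i^2 \, d\nu \, \geq \, \frac 12 \, e^{-U(m_i) - 4d}.
$$
The $g_i$ are orthogonal both in $\mathrm L^2(\nu)$ and for $\En$. The min-max principle yields $\lambda_k \leq e^{-\theta + Cd}$, and we let $\theta$ increase to $\Gamma_k$.

We now prove the lower bound. Let $g$ be smooth and compactly supported. The first step is a reduction to a neighborhood of $K$. Put $r(x) = \min_{m \in K} h(x-m)$ and $V = r + 2d$. From \eqref{eq.duhamel} and the convexity of $K$,
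$$
P_t r \, \leq \, e^{-t} r + 2\D .
$$
With $t = \log 4$, we get $P_tV \leq \frac 14 V + 4d$. The ratio $P_tV/V$ is thus at most $\frac 94$ everywhere, and at most $\frac 12$ on $\{r > 14d\}$. By the spectral theorem, and then by reversibility and the inequality $2g(x)g(y) \leq g(x)^2 \frac{V(y)}{V(x)} + g(y)^2 \frac{V(x)}{V(y)}$,
$$
\int g^2 d\nu - t \, \En(g) \, \leq \, \int g \, P_tg \, d\nu \, \leq \, \int g^2 \, \frac{P_tV}{V} \, d\nu .
$$
Let $\Omega = \{h \leq 22d\}$. Since $\{r \leq 14d\} \subset S + \Omega$, it follows that
\begin{equation} \label{eq.lyapunov}
\int g^2 d\nu \, \leq \, 3 \, \En(g) + 4 \sum_{m \in S} \int_{m + \Omega} g^2 d\nu .
\end{equation}

Let $Z$ have law $\gamma$ conditioned on $\Omega$. As $\gamma(\Omega) \geq \frac 12$, inequality \eqref{eq.local} shows that for $m \in K$ and measurable $F \geq 0$,
\begin{equation} \label{eq.compare}
\frac 12 \, e^{-22d} \, \E F(m+Z) \, \leq \, e^{U(m)} \int_{m+\Omega} F \, d\nu \, \leq \, e^{22d} \, \E F(m+Z).
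\end{equation}
Since $\Omega$ is convex, $Z$ satisfies the Poincar\'e inequality with constant $1$ (see \cite{BGL14}). Setting $\bar g(m) = \E g(m+Z)$, we obtain for $m \in K$
\begin{equation} \label{eq.bar}
\max \Big( \mathrm{Var} \, g(m+Z), \, |\nabla \bar g(m)|^2 \Big) \, \leq \, \E |\nabla g(m+Z)|^2 \, \leq \, 2 e^{22d + U(m)} \En(g).
\end{equation}

Run through $S$ in order of increasing $U$, and call $m$ a \emph{root} if $H(m,m') > U(m) + \Gamma_k$ for every earlier root $m'$. By the definition of $\Gamma_k$, there are at most $k$ roots. Suppose that $\bar g$ vanishes at all of them.

Any other $m \in S$ is joined to a root by a path on which $U \leq U(m) + \Gamma_k + 1$. By \eqref{eq.projection}, the path may be taken in $K$. Sample it at consecutive $h$-distances at most $d$, replace each interior sample by a point of $S$ within $h$-distance $8d$, and erase loops. This produces a polygonal line in $K$ with at most $|S|$ edges. By \eqref{eq.onK}, each edge has Euclidean length at most $\sqrt{17d}$, and $U \leq U(m) + \Gamma_k + 26d$ along the line. Integrating $\nabla \bar g$ along it and using \eqref{eq.bar},
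$$
\bar g(m)^2 \, \leq \, 34 \, d \, |S|^2 \, e^{48d + U(m) + \Gamma_k} \, \En(g).
$$
Combined with \eqref{eq.net}, \eqref{eq.compare} and \eqref{eq.bar}, this bounds every term of the sum in \eqref{eq.lyapunov} by $e^{\Gamma_k + Cd} \En(g)$. Consequently,
$$
\int g^2 d\nu \, \leq \, e^{\Gamma_k + Cd} \, \En(g)
$$
under at most $k$ linear conditions on $g$. Smooth compactly supported functions form a core for $\En$, so the min-max principle concludes the proof.
\end{proof}

An error of order $\D$ cannot be avoided, because entropy may erase a barrier of that size. Fix a smooth function $w_0$, equal to $s^2/2$ outside $[1,2]$, with a strict local minimum in $(1,2)$. For $n \geq 2$ and a small fixed $a>0$, take $U(x) = na^2 w_0(|x|/(a\sqrt n))$, up to an additive constant. Then $\Gamma_1 \geq cn$, and $\D \leq Cn$ since $|\nabla f| \leq C\sqrt n$. On the other hand, the potential of the law of $|x|$ contains the term $-(n-1)\log |x|$, and has second derivative at least $1$ if $a$ is small enough. The angle is uniform and independent of $|x|$, and $\int |x|^2 d\nu \leq Cn$. The Poincar\'e inequalities for the radius and for the sphere give $\lambda_1 \geq c$.

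\section{Mutual information and the spectrum below one} \label{sec.3}

The idea for Theorem~\ref{thm.count} is that, up to $O(d)$ bits, the diffusion forgets its starting point as fast as the Ornstein-Uhlenbeck process does. Eigenfunctions which decay more slowly must then be predictable from $O(d)$ bits, and this limits their number. The passage from contraction of information to contraction of variance is familiar from strong data processing inequalities \cite{AGKN13}. The near-extremal choice of a conditioning variable is a form of the entropy increment argument, as in \cite{T06}.

We write $\I(\cdot \, ; \cdot)$ for mutual information. We also use Talagrand's inequality \cite{Ta96}: a law at relative entropy $\kappa$ from $\mathcal N(0,s^2 \mathrm{Id})$ can be coupled with this Gaussian measure at mean squared distance at most $2s^2\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm.count}]
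Let $N = N(\lambda)$, and let $\varphi_0 = 1, \varphi_1, \ldots, \varphi_{N-1}$ be the corresponding orthonormal eigenfunctions. Put
$$
\Phi \, = \, N^{-1/2}(\varphi_0, \ldots, \varphi_{N-1}), \qquad u \, = \, \frac{\Phi}{|\Phi|} \, , \qquad d\rho \, = \, |\Phi|^2 d\nu .
$$
Then $\rho$ is a probability measure, and by orthonormality
\begin{equation} \label{eq.overlap}
\iint \big\langle u(x), u(x') \big\rangle^2 d\rho(x) \, d\rho(x') \, = \, \frac 1N \, .
\end{equation}
Define $t$ by $e^{(1-\lambda)t} = 16$. Then $e^{-t} \leq \frac 1{16}$, and $\sigma^2 \geq \frac 14$ in Proposition~\ref{prop.adapted}.

Let $\PP_0$ be the Wiener measure. Denote by $Y$ the position at time $t$ of the diffusion started at $X$ and driven by $B$. We give $(X,B)$ the law
$$
z^{-1} \, |\Phi(X)| \, |\Phi(Y)| \; d\nu(X) \, d\PP_0(B), \qquad z \, = \, \int |\Phi| \, P_t|\Phi| \, d\nu \, \leq \, 1.
$$
By reversibility, $X$ and $Y$ have the same law $\alpha$. Moreover, $z \, \E \langle u(X), u(Y) \rangle = \frac 1N \sum_{j<N} e^{-t\lambda_j}$, which is at least $e^{-\lambda t}$. Hence $z \geq e^{-t}$ and
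\begin{equation} \label{eq.correlation}
\E \big\langle u(X), u(Y) \big\rangle \, \geq \, 16 \, e^{-t}.
\end{equation}
The density of $(X,B)$ with respect to $\rho \otimes \PP_0$ has second moment $z^{-2}$, so its relative entropy is at most $2t$. If $\kappa(x)$ is the relative entropy, with respect to $\PP_0$, of the law of $B$ given $X=x$, the chain rule gives
\begin{equation} \label{eq.tilt}
\KL{\alpha}{\rho} + \E \kappa(X) \, \leq \, 2t .
\end{equation}

\medskip
\noindent \emph{Step 1: the structure of $\alpha$.}
Let $\delta$ be the infimum of ${\| \dist(X-G,K) \|}_2$ over couplings of $X$ with a standard Gaussian vector $G$. It is finite because $\alpha$ has a second moment. Indeed, $d\alpha = z^{-1} |\Phi| P_t|\Phi| \, d\nu$, and since $\nabla f$ is bounded, integration by parts shows that $\int |x|^2 g^2 d\nu < \infty$ for every $g$ in the domain of $\En$.

By \eqref{eq.duhamel}, $Y = e^{-t}X + (1-e^{-t})p + \Xi$, with a random $p \in K$ and $\Xi = \sqrt 2 \int_0^t e^{s-t} dB_s$. Apply Talagrand's inequality conditionally on $X$. By \eqref{eq.tilt}, it provides a vector $\Xi'$ of law $\mathcal N(0,(1-e^{-2t})\mathrm{Id})$, independent of $X$, with $\E|\Xi - \Xi'|^2 \leq 4t$. Given any coupling $(X,G)$, take $(B,\Xi')$ conditionally independent of $G$ given $X$. Then $G' = e^{-t}G + \Xi'$ is standard Gaussian, and by the convexity of $K$,
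$$
\dist(Y-G',K) \, \leq \, e^{-t} \dist(X-G,K) + |\Xi - \Xi'|.
$$
As $Y$ has law $\alpha$, we find $\delta \leq e^{-t}\delta + 2\sqrt t$, and so $\delta < 3\sqrt t$. Every point of $K$ is within Euclidean distance $\sqrt{8d}$ of $S$, by \eqref{eq.onK} and \eqref{eq.net}. We may therefore write
\begin{equation} \label{eq.structure}
X \, = \, G + m + R, \qquad G \sim \gamma, \quad m \in S, \quad \E|R|^2 \leq 18t + 16d .
\end{equation}

\medskip
\noindent \emph{Step 2: contraction of information.}
Call $W$ an \emph{observation} if it takes finitely many values and is conditionally independent of $B$ given $X$. We claim that every observation satisfies
\begin{equation} \label{eq.contraction}
\I(W;Y) \, \leq \, 16 \, e^{-2t} \, \I(W;X) + A, \qquad A = C(d+t).
\end{equation}

Realize $W$, $(G,m)$ and $B$ as conditionally independent given $X$, and let $T = (W,m)$. Then $\I(T;G) \leq \I(W;X) + \log |S|$. Apply Talagrand's inequality conditionally on $T$. From $(T,G)$ and fresh randomness, we obtain a standard Gaussian vector $\widetilde G$, independent of $T$, with $\E|G - \widetilde G|^2 \leq 2 \, \I(T;G)$. By \eqref{eq.structure}, the vector $v = e^{-t}(X - m - \widetilde G)$ satisfies
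\begin{equation} \label{eq.v}
\E|v|^2 \, \leq \, 2e^{-2t} \big( \E|R|^2 + 2 \, \I(W;X) + 2\log|S| \big).
\end{equation}
In the notation of Proposition~\ref{prop.adapted},
$$
Y \, = \, e^{-t}(m + \widetilde G) + (v + G_0) + M .
$$

Condition on $(X,T,\widetilde G)$, which fixes $v$. The conditional law of $B$ is its law given $X$. By the proposition and data processing, the relative entropy $\kappa'$ of the conditional law of $(G_0,M)$ with respect to $\mathcal N(0,\sigma^2\mathrm{Id}) \otimes q$ is at most $\kappa(X) + 4\D$. The conditional mean $\beta$ of $G_0$ satisfies $|\beta|^2 \leq 2\sigma^2 \kappa'$. With respect to the same measure, $(v+G_0,M)$ therefore has relative entropy
$$
\kappa' + \frac{\langle v, \beta \rangle}{\sigma^2} + \frac{|v|^2}{2\sigma^2}
\, \leq \, 2\kappa' + \frac{|v|^2}{\sigma^2} \, \leq \, 2\kappa(X) + 8\D + 4|v|^2 .
$$
Now add the two coordinates, translate by $e^{-t}(m + \widetilde G)$, and average over $(X,\widetilde G)$ given $T$. Since $\widetilde G$ is independent of $T$, the reference measure becomes
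$$
\mu_m \, = \, \mathcal N \big( e^{-t}m, (e^{-2t} + \sigma^2)\mathrm{Id} \big) \star q,
$$
which depends on $T$ only through $m$. By the joint convexity of relative entropy,
\begin{equation*} \begin{split}
\I(W;Y) \, \leq \, \log|S| + \I(W;Y \,|\, m)
& \, \leq \, \log|S| + \E \, \KL{\mathrm{law}(Y \,|\, T)}{\mu_m} \\
& \, \leq \, \log|S| + 4t + 8\D + 4 \, \E|v|^2 .
\end{split} \end{equation*}
The claim follows from \eqref{eq.net}, \eqref{eq.structure} and \eqref{eq.v}.

\medskip
\noindent \emph{Step 3: a near-extremal observation.}
Set $s = e^{-t}$ and $F(W) = \I(W;Y) - 32 s^2 \, \I(W;X)$. By \eqref{eq.contraction}, the supremum of $F$ over observations lies in $[0,A]$. Choose $W$ within $s^4/N$ of the supremum. Then $F(W) \geq -1$, and \eqref{eq.contraction} gives
\begin{equation} \label{eq.fewbits}
\I(W;X) \, \leq \, e^{2t}(A+1).
\end{equation}
We show that $W$ carries information about $u(X)$. Put $\bar u = \E(u(X) \,|\, W)$ and $\hat u = \E(u(X) \,|\, W,Y)$.

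Let $J$ be an independent uniform index in $\{0, \ldots, N-1\}$. Let $\zeta \in \{-1,1\}$ have conditional mean $s \, u_J(X)$ given $(X,B,W,J)$, and set $W' = (J,\zeta)$. A sign with mean $a$ has entropy $\log 2 - \psi(a)$, where
$$
\frac{a^2}2 \, \leq \, \psi(a) \, = \, \sum_{j \geq 1} \frac{a^{2j}}{2j(2j-1)} \, \leq \, \frac{a^2}2 + a^4 .
$$
Since $|u| = 1$ and $|\bar u| \leq 1$,
\begin{equation*} \begin{split}
\I(W';X \,|\, W) & \, = \, \E \big[ \psi(s u_J(X)) - \psi(s \bar u_J) \big] \, \leq \, \frac 1N \Big( \frac{s^2}2 + s^4 \Big), \\
\I(W';Y \,|\, W) & \, = \, \E \big[ \psi(s \hat u_J) - \psi(s \bar u_J) \big] \, \geq \, \frac 1N \Big( \frac{s^2}2 \, \E|\hat u - \bar u|^2 - s^4 \Big).
\end{split} \end{equation*}
The pair $(W,W')$ is again an observation. By the chain rule and the choice of $W$,
$$
\I(W';Y \,|\, W) - 32s^2 \, \I(W';X \,|\, W) \, = \, F(W,W') - F(W) \, \leq \, \frac{s^4}N \, .
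$$
Hence $\E|\hat u - \bar u|^2 \leq 36 s^2 + 64 s^4 \leq 64 s^2$. On the other hand, \eqref{eq.correlation} gives $16 s \leq \E \langle \hat u, u(Y) \rangle \leq {\|\hat u\|}_2$. It follows that
\begin{equation} \label{eq.predict}
\E|\bar u|^2 \, \geq \, 64 s^2 .
\end{equation}

\medskip
\noindent \emph{Step 4: two replicas.}
Let $X'$ be a conditionally independent copy of $X$ given $W$, and put $\varepsilon = 32s^2$. By \eqref{eq.predict}, $\E \langle u(X), u(X') \rangle \geq 2\varepsilon$. The event $\{ \langle u(X), u(X') \rangle \geq \varepsilon \}$ thus has probability at least $\varepsilon$. Under $\rho \otimes \rho$, its probability is at most $1/(N\varepsilon^2)$ by \eqref{eq.overlap}. Data processing for this event gives
\begin{equation*} \begin{split}
\varepsilon \log (N\varepsilon^2) - \log 2
& \, \leq \, \KL{\mathrm{law}(X,X')}{\rho \otimes \rho} \\
& \, = \, \I(X;X') + 2 \, \KL{\alpha}{\rho} \, \leq \, \I(W;X) + 4t .
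\end{split} \end{equation*}
In view of \eqref{eq.fewbits}, $\log N \leq C e^{4t}(d+t)$. Since $t = (\log 16)/(1-\lambda)$, this is the required bound.
\end{proof}

To see that exponentially many slow modes do occur, let $\nu$ be the uniform mixture of the translates of $\gamma$ by $ae_1, \ldots, ae_n$, where $a = 1 + 4\sqrt{\log n}$ and $n \geq 2$. Here $K$ is the simplex with vertices $ae_i$, so $\D \leq C \log n$. With probability at least $1 - ne^{-(a-1)^2/4} = 1 - n^{-3}$, the largest coordinate exceeds all the others by more than $1$. The $n$ functions
$$
\min \Big( 1, \big( x_i - \max_{j \neq i} x_j \big)_+ \Big), \qquad i = 1, \ldots, n,
$$
are positive on disjoint sets, and by symmetry their Rayleigh quotients are at most $4n^{-3}$. Hence $N(4n^{-3}) \geq n \geq e^{c\D}$. The order $\D$ in the exponent is therefore optimal in Theorem~\ref{thm.count}, and also in Theorem~\ref{thm.trace}, as one sees by taking $t=n$.

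We do not claim that the constant $4$ in Theorem~\ref{thm.trace} or the growth of $C_\lambda$ as $\lambda \to 1$ is optimal. The proof of Proposition~\ref{prop.adapted} relies on the noise being additive, and we have not obtained an analogue for the Glauber dynamics on the discrete cube.

\end{document}
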